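\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}

\title{Sketching with Prony's buckets:\\ Sharp bounds for fast sparsifying transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to preprocess an arbitrary matrix $A\in\R^{n\times n}$ so as to quickly compute the entries of $Ax$ of magnitude at least $\epsilon$, where $x$ is any unit vector for which at most $s$ entries of $Ax$ exceed $\delta$ in magnitude.
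Fuchs, Gross, Krahmer, Kueng, and Mixon did this with $O(n^3\log n)$ operations of preprocessing and $O(sn+(\epsilon-\delta)^{-2}\|A\|_{2\to\infty}^2n\log n)$ operations per vector.
We reduce these costs to $O(n^2\log n)$ and $O(sn+W+n\log n)$, where $W$ is $sn$ times an explicit ratio of two Shannon capacities.
It always holds that $W\leq\max\{sn,(\epsilon-\delta)^{-2}\|A\|_{2\to\infty}^2n\}$, and for $\delta=0$ the cost per vector is $O(sn)$ for every $\epsilon$.
We also prove lower bounds for algorithms that locate the large entries from a sketch of $A$ that does not depend on $x$.
Under mild conditions, our sketch has optimal size up to a constant factor, except in one window of $\delta$, where it is optimal up to a logarithm.
When the noise is measured in $\ell_2$, there is no such window.
\end{abstract}

\section{Introduction}

Many applications apply a single matrix $A\in\R^{m\times n}$ to a long stream of vectors $x$.
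Often $A$ has been learned from data precisely so that $Ax$ is nearly $s$-sparse, in which case it need not have any structure that would support a fast transform.
If the locations of the large entries of $Ax$ were known, then computing them would take $O(sn)$ operations instead of $O(mn)$.
The difficulty is to find these locations.

Fuchs, Gross, Krahmer, Kueng, and Mixon~\cite{FuchsGKKM:21} posed this problem for arbitrary $A$.
Suppose that $x$ is a unit vector, that the rows of $A$ have norm at most $R$, that at most $s$ entries of $Ax$ exceed $\delta$ in magnitude, and that we want the entries of magnitude at least $\epsilon=\delta+\gamma$.
Their algorithm applies $A$ to a Kerdock design in $O(mn^2\log n)$ operations.
It then treats each $x$ with a median-of-means estimator in
\begin{equation}
\label{eq.old}
O\big(sn+\gamma^{-2}R^2(m+n)\log m\big)
\end{equation}
operations.
Two other lines of work bear on this problem.

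The first reduces the number of rows: one precomputes $\Phi A$ for a compressed sensing matrix $\Phi$ and decodes $\Phi Ax$.
This idea has been used for matrix multiplication by Iwen and Spencer~\cite{IwenS:09} and Pagh~\cite{Pagh:13}, and recently in~\cite{BennettGGW:25,BringmannFN:26}.
In our setting, CountSketch~\cite{CharikarCF:02} leads to $O((s+m\delta^2/\gamma^2)n\log m+m\log m)$ operations per vector.
Fewer measurements suffice when the noise is weak.
Without noise, Prony's classical method needs $2s$ measurements in exact arithmetic, and~\cite{BakshiJCC:12} gives a randomized scheme with $O(s)$ measurements of low precision.
For $\ell_2/\ell_2$ recovery with a large approximation factor $C$, Price and Woodruff~\cite{PriceW:12} show that the right number of measurements is $s\log(m/s)/\log C$ up to a factor of $\log^*s$.

The second line of work reduces the number of bits per row.
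The inner products among $m$ unit vectors can be recovered within $\gamma$ from $O(\gamma^{-2}\log m)$ bits per vector~\cite{KushilevitzOR:00}, and Alon and Klartag~\cite{AlonK:17} determined the optimal number in every dimension; see~\cite{OrdentlichP:24,KorakitisN:26} for recent developments.
Table lookup turns short descriptions into fast arithmetic, as in~\cite{ArlazarovDKF:70,Williams:07,LibertyZ:09}.

These two savings compete, since a shorter list of measurements must be computed more accurately.
In this paper, we identify the trade-off between them.
The resulting bound improves on~\eqref{eq.old} by a polynomial factor when the noise and the threshold are small.
It also removes the logarithmic factor that both~\eqref{eq.old} and CountSketch pay when the noise is strong.
To our knowledge, the accompanying lower bounds are the first for this problem.

\subsection{Our approach}

We keep the notation of~\cite{FuchsGKKM:21}.
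The hard threshold $h_\epsilon(t):=t\cdot\mathbf{1}\{|t|\geq\epsilon\}$ acts on vectors entrywise, and $\Sigma(A,s,\delta)$ consists of the unit vectors $x$ such that $\|Ax-v\|_\infty\leq\delta$ for some $s$-sparse $v$.

\begin{problem}[\cite{FuchsGKKM:21}]
\label{prob.main}
Fix $A\in\R^{m\times n}$, $s\in[m]$, and $\epsilon>\delta\geq0$.
Build a data structure that quickly returns $h_\epsilon(Ax)$ on input $x\in\Sigma(A,s,\delta)$.
\end{problem}

We also treat the set $\Sigma_2(A,s,\nu)$ of unit vectors $x$ such that $\|Ax-v\|_2\leq\nu\sqrt{m}$ for some $s$-sparse $v$.
This set contains $\Sigma(A,s,\nu)$, since it only restricts the root mean square of the noise.
Throughout, $R>0$ is an upper bound on the largest row norm $\|A\|_{2\to\infty}$.
All of our results are expressed in terms of
\[
W(\gamma,\nu)
:=sn\cdot\frac{\log\big(1+\frac{R^2}{n\nu^2}\big)}{\log\big(1+\frac{s\gamma^2}{m\nu^2}\big)},
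\qquad
W(\gamma,0):=sn.
\]
Since $\log(1+ct)\leq c\log(1+t)$ for $c\geq1$, we have
\begin{equation}
\label{eq.W facts}
W(\gamma,\nu)\leq\max\{sn,\gamma^{-2}R^2m\},
\qquad
c^{-2}\leq\frac{W(\gamma,c\nu)}{W(\gamma,\nu)}\leq c^2
\quad(c\geq1).
\end{equation}
Our main result (Theorem~\ref{thm.upper}) solves Problem~\ref{prob.main} with $O(mn\log m)$ operations of preprocessing and
\begin{equation}
\label{eq.new}
O\big(sn+W(\gamma,\nu)+(m+n)\log m\big),
\qquad
\gamma:=\epsilon-\delta,
\quad
\nu:=\min\Big\{\delta,\frac{\gamma}{\sqrt{\log m}}\Big\},
\end{equation}
operations per vector.

As in~\cite{FuchsGKKM:21}, we first use a sketch of $A$ to find a short list $S\supseteq\supp(h_\epsilon(Ax))$, and then we compute $A_Sx$ from the corresponding rows of $A$.
The quantity $W$ combines three features of the first stage:
\begin{itemize}
\item[(i)]
we take about $s\log m/\log(1+\frac{s\gamma^2}{m\nu^2})$ linear measurements of $Ax$,
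\item[(ii)]
each one is an inner product of $x$ with a vector stored in about $n\log(1+\frac{R^2}{n\nu^2})$ bits, and
\item[(iii)]
each operation processes about $\log m$ of these bits.
\end{itemize}
For (i), we hash the rows into buckets and run a regularized form of Prony's method in each bucket; see Lemma~\ref{lem.buckets} and Algorithm~\ref{alg.main}.
A bucket with $k$ large entries amplifies the noise by $e^{O(k)}$, so we let the load $k$ grow with the logarithm of the signal-to-noise ratio.
The test then errs with probability only $e^{-\Omega(k)}$, and $O(k^{-1}\log m)$ repetitions suffice.
When $\delta$ is too large for hashing to help, we apply (ii) and (iii) to the rows of $A$ themselves; see Lemma~\ref{lem.rows}.

\begin{algorithm}[t]
\SetAlgoLined
\KwData{Matrix $A$ with rows $a_j^\top$, parameters as in~\eqref{eq.parameters} and~\eqref{eq.accuracy}, stream of vectors $x$}
\KwResult{$h_\epsilon(Ax)$ for each $x$}

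\medskip

\textit{Preprocessing step} (in each of $r$ independent rounds)\\
Draw uniform $\pi(j)\in[b]$, $\xi_j\in\{\pm1\}$, and $z_j\in[0,1]$ independently for $j\in[m]$\\
Form $w_{\beta,t}:=\sum_{j:\pi(j)=\beta}\xi_jz_j^ta_j$ for $\beta\in[b]$ and $0\leq t\leq2D$\\
Encode these vectors by Lemma~\ref{lem.estimate}(a)

\medskip

\textit{Streaming step}\\
In each round, encode $x$ and compute estimates $\hat\mu_{\beta,t}$ of $w_{\beta,t}^\top x$\\
Form $\hat{H}_\beta:=(\hat\mu_{\beta,t+t'})_{t,t'=0}^D$ and the polynomial $F_\beta$ given by~\eqref{eq.F}\\
Cast a vote for each $i\in[m]$ with $F_{\pi(i)}(z_i)<1/(2\Gamma^2)$\\
Let $S$ consist of the indices with more than $r/2$ votes, and threshold $A_Sx$

\caption{Fast sparsifying transform when the noise is small
\label{alg.main}}
\end{algorithm}

Theorem~\ref{thm.lower} shows that $W$ is intrinsic to the problem.
For square matrices and under mild conditions, any sketch from which one can produce the list $S$ has $\Omega(W\log n)$ bits, whether or not it is linear and however slowly it is decoded.
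For $\Sigma_2(A,s,\nu)$, this matches our sketch up to a constant factor.
For $\Sigma(A,s,\delta)$, it matches up to a constant factor unless
\begin{equation}
\label{eq.window}
\gamma\sqrt{\frac{s}{n\log n}}<\delta<\min\Big\{\frac{\epsilon}{2},R\sqrt{\frac{\log n}{n}}\Big\},
\end{equation}
in which case a factor of at most $\log n$ remains.

For an example, consider the test case from~\cite{FuchsGKKM:21}, in which $A$ is an $n\times n$ orthogonal matrix, $\delta=0$, and $\epsilon=\alpha/\sqrt{s}$ with $\alpha\leq1/2$.
Here \eqref{eq.old} equals $O(\alpha^{-2}sn\log n)$.
Our cost is $O(sn)$ for every $\alpha$, which is what one would pay knowing the support.
For $s\geq\log n$, it remains $O(sn)$ in the presence of noise $\delta\leq\alpha^2/\sqrt{n}$, and if $\alpha$ is a constant, then it remains $O(sn)$ for every $\delta\leq\epsilon/2$.

\subsection{Outline}

Section~\ref{sec.codes} explains how to estimate inner products from short codes.
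Section~\ref{sec.prony} analyzes Algorithm~\ref{alg.main} and proves the upper bound.
Section~\ref{sec.lower} proves the lower bound, and Section~\ref{sec.discussion} compares the two and records what is left open.

\section{Short codes and fast inner products}
\label{sec.codes}

Logarithms are natural, and $\|\cdot\|$ denotes the Euclidean or spectral norm.
We assume $m\geq16$ and $n\geq\log^2m$, which can be arranged by appending zeros to $A$.
An \textbf{operation} is an arithmetic operation or comparison on real numbers, a rounding, a uniform random draw, a memory access, or a shift of a word with $O(\log m)$ bits.
Since a real number can hide any amount of information, we also count the bits in our sketches.

We start with an instance of the table lookup method of~\cite{ArlazarovDKF:70}.

\begin{lemma}
\label{lem.pack}
Fix $Q\geq d$.
Every $v\in\mathbb{Z}^d$ with $\|v\|^2\leq Q$ has a code with at most $\Lambda=O(d\log(1+Q/d))$ bits that can be computed in $O(d+\Lambda/\log m)$ operations.
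Two such codes determine the inner product in $O(1+\Lambda/\log m)$ operations.
Both procedures use fixed tables that take $O(m)$ operations to build.
\end{lemma}

\begin{proof}
The codeword of an integer $t$ consists of a sign bit, then the binary digits of $|t|$ with a $1$ in front of each, and then a $0$.
It has length $O(1+\log(1+t^2))$.
We concatenate the codewords of the entries of $v$, and Jensen's inequality bounds the total length.
Put $c:=\lfloor\frac14\log_2m\rfloor$.
By treating $c$ digits at a time with tables of size $O(4^c)=O(\sqrt{m})$, we can write or read a codeword of length $\Lambda'$ in $O(1+\Lambda'/c)$ operations.

For each pair of $c$-bit strings, tabulate the largest $j$ such that both begin with $j$ complete codewords, the inner product of these two $j$-tuples, and the number of bits that each tuple occupies.
Given two codes, pad them with ones, and alternate between two moves.
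First, look up the next $c$ bits of both codes and advance past $j$ entries.
Second, read and multiply one more pair of entries directly, if any remain.
By the maximality of $j$, each pair of moves but the last advances one of the codes by at least $c$ bits.
The total cost is therefore $O(1+\Lambda/c)$.
\end{proof}

To pass from real vectors to integer vectors, we project and then round at random, as in~\cite{AlonK:17}.

\begin{lemma}
\label{lem.estimate}
Fix $\rho,\theta>0$ and $p\in(0,1/2]$.
One can randomly encode any $a\in\R^n$ and any unit vector $x\in\R^n$, separately and with at most $\Lambda$ bits each, so that the two codes determine an estimate $\hat\mu$ with
\[
\mathbb{P}\{|\hat\mu-a^\top x|>\theta\}\leq p
\qquad\text{whenever }\|a\|\leq\rho.
\]
Encoding takes $O(n+\Lambda/\log m)$ operations, and computing $\hat\mu$ takes $O(1+\Lambda/\log m)$ operations.
We may take
\begin{itemize}
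\item[(a)]
$\Lambda=O\big(n\log\big(1+\frac{\rho^2}{n\theta^2p^2}\big)\big)$, or
\item[(b)]
$\Lambda=O\big(n\log\big(1+\frac{\rho^2\log(1/p)}{n\theta^2}\big)\big)$, provided $\rho^2\log(1/p)\geq n\theta^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescale so that $\rho=1$, and replace $a$ with $0$ if $\|a\|>1$.
To \emph{round} a vector is to move each entry independently to one of the two neighboring integers so as to preserve its expectation.
The rounding error in each entry has variance at most $1/4$.

For (a), we may assume $\theta<1$, since otherwise $\hat\mu=0$ works.
Put $q:=\lceil6/(p\theta^2)\rceil$ and $d:=\min\{n,q\}$.
Let $\Phi\in\R^{d\times n}$ be the identity if $d=n$.
Otherwise, let each column of $\Phi$ independently have a single random sign in a uniformly random position.
Then $(\Phi a)^\top\Phi x$ has mean $a^\top x$, and its variance is either $0$ or
\[
\frac{1}{q}\sum_{j\neq j'}(a_j^2x_{j'}^2+a_jx_ja_{j'}x_{j'})\leq\frac{2}{q}.
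\]
Round $\sqrt{q}\Phi a$ and $\sqrt{q}\Phi x$ to obtain $\hat{a}$ and $\hat{x}$, and put $\hat\mu:=\hat{a}^\top\hat{x}/q$.
Conditioned on $\Phi$, this has mean $(\Phi a)^\top\Phi x$ and variance at most $q^{-2}(\frac{q}{4}\|\Phi a\|^2+\frac{q}{4}\|\Phi x\|^2+\frac{d}{16})$.
The latter has expectation at most $1/q$, and so $\E(\hat\mu-a^\top x)^2\leq3/q\leq p\theta^2/2$.
Next, $\|\hat{a}\|^2$ and $\|\hat{x}\|^2$ have expectation at most $2q$.
We replace either vector with $0$ if its squared norm exceeds $Q:=8q/p$.
By Markov's inequality, the failure probability is at most $p/2+p/4+p/4$.
Lemma~\ref{lem.pack} gives the result, since $d\log(1+Q/d)$ increases with $d$.

For (b), put $q:=\lceil24\log(1/p)/\theta^2\rceil\geq n$, and define $\hat\mu$ as above with $\Phi=\Id$.
Write $\hat{a}=\sqrt{q}a+f$ and $\hat{x}=\sqrt{q}x+f'$.
Both vectors have squared norm at most $Q:=4q$, and
\[
q(\hat\mu-a^\top x)=\sqrt{q}\,a^\top f'+\hat{x}^\top f.
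\]
Applying Hoeffding's inequality to each term (conditioned on $\hat{x}$ for the second) bounds the failure probability by $4e^{-q\theta^2/8}\leq4p^3\leq p$.
We again conclude with Lemma~\ref{lem.pack}.
\end{proof}

The same code of $x$ can be paired with many vectors $a$, since they only need to share $\Phi$.
We will say that the parameters are \textbf{moderate} if $R/\gamma\leq m^C$ for a fixed constant $C$, on which implied constants may depend.
In this case, every application below has $\Lambda=O(n\log m)$, and we always use the codes.
Otherwise, we store $a$ itself and compute $a^\top x$ exactly whenever $\Lambda>n\log m$.
Either way, it takes $O(n)$ operations to prepare a vector and
\begin{equation}
\label{eq.cost of one}
O\big(\min\{n,1+\Lambda/\log m\}\big)
\end{equation}
operations to estimate an inner product.
This already speeds up the estimator of~\cite{FuchsGKKM:21}.

\begin{lemma}
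\label{lem.rows}
Fix $\gamma>0$ and put $W_0:=W(\gamma,\gamma/\sqrt{\log m})$.
After $O(mn\log m)$ operations of preprocessing, given any unit vector $x$, one can compute in $O(W_0+(m+n)\log m)$ operations a vector $\hat\mu$ such that $\|\hat\mu-Ax\|_\infty\leq\gamma/3$ with probability at least $1-m^{-10}$.
For moderate parameters, the sketch of $A$ has $O(W_0\log m)$ bits.
\end{lemma}

\begin{proof}
Put $M:=mn\log(1+\frac{R^2\log m}{n\gamma^2})$.
The denominator of $W_0$ is at most $(s\log m)/m$, and so $M\leq W_0\log m$.
We apply Lemma~\ref{lem.estimate} to each row of $A$ with $\rho=R$ and $\theta=\gamma/3$.
If $R^2\log m\geq n\gamma^2$, we use part~(b) with $p=m^{-11}$.
Otherwise, $M\geq\frac12\gamma^{-2}R^2m\log m$, and we use part~(a) with $p=1/16$, for which $\Lambda=O(\gamma^{-2}R^2)$.
In this case, we take the median of $r=\lceil16\log m\rceil$ independent repetitions, which fails for a given row with probability at most $2^r16^{-r/2}\leq m^{-11}$.
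In both cases, there are $O(m\log m)$ codes of total length $O(M)$, and $x$ is encoded $O(\log m)$ times.
Medians take linear time, so~\eqref{eq.cost of one} and a union bound finish the proof.
\end{proof}

\section{Prony's method with random nodes}
\label{sec.prony}

Prony's method recovers a sparse measure from the Hankel matrix of its moments.
It has been combined with hashing before, for example in sparse Fourier transforms~\cite{GhaziHIKPS:13}.
We only need to decide whether a given node carries mass, and for this we use a test in the spirit of Capon's spectral estimator~\cite{Capon:69}.
Put $\phi(z):=(1,z,\ldots,z^D)^\top$.
Given a symmetric $\hat{H}\in\R^{(D+1)\times(D+1)}$ and $\lambda>0$, the ridge regression formula gives
\begin{equation}
\label{eq.F}
F(z)
:=\min_{w}\Big(\|\hat{H}w-\phi(z)\|^2+\lambda^2\|w\|^2\Big)
=\lambda^2\phi(z)^\top(\hat{H}^2+\lambda^2\Id)^{-1}\phi(z).
\end{equation}
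Thus $F$ is a polynomial of degree at most $2D$, and its coefficients take $O(D^3)$ operations to compute.
The following guarantee places no restriction on the masses at the other nodes.

\begin{lemma}
\label{lem.test}
Consider distinct $z_0,\ldots,z_u\in[0,1]$ with $u\leq D$ and $\prod_{j=1}^u\frac{2}{|z_0-z_j|}\leq\Gamma$.
Given $c_0,\ldots,c_u\in\R$, put $H:=\sum_{j=0}^uc_j\phi(z_j)\phi(z_j)^\top$, and suppose $\|\hat{H}-H\|\leq\lambda:=\epsilon/(3\Gamma^2)$.
\begin{itemize}
\item[(a)]
If $|c_0|\geq\epsilon$, then $F(z_0)<1/(2\Gamma^2)$.
\item[(b)]
If $c_0=0$, then $F(z_0)\geq1/(2\Gamma^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f\in\R^{D+1}$ be the coefficient vector of $\prod_{j=1}^u\frac{z-z_j}{z_0-z_j}$.
Then
\[
\|f\|\leq\|f\|_1\leq\Gamma,
\qquad
f^\top\phi(z_0)=1,
\qquad
Hf=c_0\phi(z_0).
\]
For (a), the choice $w=f/c_0$ gives $F(z_0)\leq2\lambda^2\Gamma^2/\epsilon^2=2/(9\Gamma^2)$.
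For (b), we have $\|\hat{H}f\|\leq\lambda\Gamma$, and so every $w$ satisfies
\[
1=f^\top(\phi(z_0)-\hat{H}w)+(\hat{H}f)^\top w
\leq\Gamma\big(\|\hat{H}w-\phi(z_0)\|+\lambda\|w\|\big).
\]
Squaring and minimizing over $w$ gives $1\leq2\Gamma^2F(z_0)$.
\end{proof}

We now select the parameters of Algorithm~\ref{alg.main}, with no attempt to optimize constants.
Given a noise level $0\leq\nu\leq e^{-60}\epsilon$, let $P:=s\epsilon^2/(m\nu^2)\in(0,\infty]$ denote the signal-to-noise ratio, and put
\begin{equation}
\label{eq.parameters}
\begin{aligned}
k&:=\max\Big\{6,\Big\lfloor\frac{\log\min\{P,m\}}{21}\Big\rfloor\Big\},
&\qquad
b&:=\Big\lceil s\cdot\max\Big\{\frac{6}{k},\frac{e^{20k}}{P}\Big\}\Big\rceil,\\
D&:=\min\{s+b,6k\},
&
r&:=\Big\lceil\frac{44\log m}{k}\Big\rceil.
\end{aligned}
\end{equation}
If $k>6$, then $e^{20k}/P\leq e^{-k}$, and so $b=\lceil6s/k\rceil\leq s$.
If $k=6$, then $b=O(s+s/P)$.
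In both cases, the assumption on $\nu$ and the choice of $b$ give
\begin{equation}
\label{eq.b facts}
b\leq m,
\qquad
m\nu^2/b\leq e^{-20k}\epsilon^2.
\end{equation}
We apply Lemmas~\ref{lem.estimate}(a) and~\ref{lem.test} with
\begin{equation}
\label{eq.accuracy}
\Gamma:=e^{4k},
\qquad
\lambda:=\frac{\epsilon}{3\Gamma^2},
\qquad
\theta:=\frac{\lambda}{14k},
\qquad
p:=e^{-2k},
\qquad
\rho^2:=\frac{2mR^2}{bp}.
\end{equation}

\begin{lemma}
\label{lem.buckets}
Given a unit vector $x$, put $y:=Ax$, and suppose $T\subseteq[m]$ satisfies
\[
|T|\leq s+b,
\qquad
\|y_{T^c}\|_2^2\leq m\nu^2,
\qquad
\|y_{T^c}\|_\infty^2\leq m\nu^2/b.
\]
Then the list in Algorithm~\ref{alg.main} satisfies $\supp(h_\epsilon(y))\subseteq S\subseteq T$ with probability at least $1-m^{-10}$.
\end{lemma}

\begin{proof}
By~\eqref{eq.b facts}, $T$ contains $\supp(h_\epsilon(y))$.
Fix an index $i$ such that either $|y_i|\geq\epsilon$ or $i\notin T$.
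Consider a single round, and condition on $\beta:=\pi(i)$ and $z_i$.
We bound the probabilities of four bad events.

First, the nodes in the bucket might be poorly separated.
Put
\[
U:=\{j\in T\setminus\{i\}:\pi(j)=\beta\},
\qquad
X:=\prod_{j\in U}\frac{2}{|z_i-z_j|}.
\]
Since $\int_0^1(2/|z_i-z|)^{1/2}dz\leq4$, independence gives
\[
\E\sqrt{X}\leq(1+3/b)^{s+b}\leq e^{k/2+3}\leq e^k.
\]
Hence $X>\Gamma$ with probability at most $e^{-k}$.
If $X\leq\Gamma$, then $2^{|U|}\leq e^{4k}$, and so $|U|\leq6k$.
Since also $|U|\leq s+b$, it then holds that $|U|\leq D$.

Second, the noise might be large.
For each $t\in\{0,\ldots,2D\}$, the indices outside of $T$ contribute $\sum_{j\notin T,\pi(j)=\beta}\xi_jz_j^ty_j$ to $w_{\beta,t}^\top x$.
This has second moment at most $\|y_{T^c}\|_\infty^2+\|y_{T^c}\|_2^2/b\leq2e^{-20k}\epsilon^2$.
It therefore exceeds $\theta=\epsilon e^{-8k}/(42k)$ in magnitude with probability at most $3528k^2e^{-4k}\leq p$, where we use $k\geq6$.

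Third, $\E\|w_{\beta,t}\|^2\leq(1+m/b)R^2\leq p\rho^2$, so $\|w_{\beta,t}\|>\rho$ with probability at most $p$.
Fourth, if $\|w_{\beta,t}\|\leq\rho$, then $|\hat\mu_{\beta,t}-w_{\beta,t}^\top x|>\theta$ with probability at most $p$.

There are at most $13k$ values of $t$, so the bad events have total probability at most $e^{-k}+39ke^{-2k}\leq2e^{-k}$.
When none of them occurs, every entry of $\hat{H}_\beta$ is within $2\theta$ of the corresponding entry of
\[
H:=\sum_{j\in T,\,\pi(j)=\beta}\xi_jy_j\phi(z_j)\phi(z_j)^\top.
\]
Then $\|\hat{H}_\beta-H\|\leq2\theta(D+1)\leq\lambda$.
By Lemma~\ref{lem.test}, the round votes for $i$ if $|y_i|\geq\epsilon$, and it does not if $i\notin T$.
The probability that at least half of the rounds err is at most $2^r(2e^{-k})^{r/2}\leq e^{-kr/4}\leq m^{-11}$.
It remains to sum over $i$.
\end{proof}

We are ready for the main result.

\begin{theorem}
\label{thm.upper}
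Fix $A\in\R^{m\times n}$ with $\|A\|_{2\to\infty}\leq R$, $s\in[m]$, and $\epsilon>0$, and consider either of the following settings:
\begin{itemize}
\item[(a)]
$\mathcal{X}=\Sigma(A,s,\delta)$ with $0\leq\delta<\epsilon$, $\gamma:=\epsilon-\delta$, and $\nu:=\min\{\delta,\gamma/\sqrt{\log m}\}$.
\item[(b)]
$\mathcal{X}=\Sigma_2(A,s,\nu)$ with $0\leq\nu\leq\min\{R/\sqrt{n},e^{-60}\epsilon\}$ and $\gamma:=\epsilon$.
\end{itemize}
After $O(mn\log m)$ operations of randomized preprocessing, for each $x\in\mathcal{X}$ one can compute $h_\epsilon(Ax)$ with probability at least $1-m^{-10}$ in
\[
O\big(sn+W(\gamma,\nu)+(m+n)\log m\big)
\]
operations.
If $\nu=0$, then this cost is also $O(s(m+n))$.
For moderate parameters, the list $S$ is found from a sketch of $A$ with $O((sn+W(\gamma,\nu))\log m)$ bits.
The list has size at most $s$ in (a) and $O(s+m\nu^2/\epsilon^2)$ in (b).
\end{theorem}

\begin{proof}
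We discard any list that is longer than claimed, so that the costs hold even when the algorithm fails.

First, consider (a) with $\delta>e^{-60}\gamma/\sqrt{\log m}$.
Apply Lemma~\ref{lem.rows} and take $S:=\{i:|\hat\mu_i|>\frac{\epsilon+\delta}{2}\}$.
Upon success, $S$ contains every $i$ with $|(Ax)_i|\geq\epsilon$ and no $i$ with $|(Ax)_i|\leq\delta$.
Since $W_0=O(W(\gamma,\nu))$ by~\eqref{eq.W facts}, the result follows in this case.

In every other case, $\nu\leq e^{-60}\epsilon$, and we run Algorithm~\ref{alg.main}.
In (a), we have $\nu=\delta$, and since $b\leq m$, Lemma~\ref{lem.buckets} applies when $T$ indexes the $s$ entries of $Ax$ of largest magnitude.
In (b), it applies when $T$ indexes the $s+b$ largest, since the square of each remaining entry is at most the average of the last $b$ of these squares.
Put $W:=W(\epsilon,\nu)\leq W(\gamma,\nu)$.
In (b), the assumption $\nu\leq R/\sqrt{n}$ gives $W\geq sn\log(2)/P$, and so $bn=O(sn+W)$.
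Thus $A_Sx$ costs $O(sn+W)$ in both settings.

Next, we account for the $K:=rb(2D+1)$ inner products.
We have $r=O(k^{-1}\log m)$, and so $rD=O(\log m)$ and $K=O(m\log m)$.
Forming and encoding the vectors $w_{\beta,t}$ therefore takes $O(rDmn+Kn)=O(mn\log m)$ operations.
By~\eqref{eq.b facts} and~\eqref{eq.accuracy},
\[
\frac{\rho^2}{\theta^2p^2}
\leq e^{24k}\frac{mR^2}{b\epsilon^2}
\leq e^{4k}\frac{R^2}{\nu^2}.
\]
The first inequality shows that $\Lambda=O(n\log m)$ for moderate parameters, and the second shows that $\Lambda=O(n\log(1+e^{4k}\frac{R^2}{n\nu^2}))$.
Also, $bD=O(s)$ if $k>6$, since then $b\leq1+6s/k$ and $D\leq\min\{2s,6k\}$.
There are three cases.
\begin{itemize}
\item[(i)]
If $P\geq m$, then $r=O(1)$ and $K=O(s)$.
\item[(ii)]
If $P<m$ and $k>6$, then $k=\Theta(\log(1+P))$, $K=O(sk^{-1}\log m)$, and $\Lambda=O(nk+n\log(1+\frac{R^2}{n\nu^2}))$.
Hence $K\Lambda=O((sn+W)\log m)$.
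\item[(iii)]
If $P<m$ and $k=6$, then $P=O(1)$, $K=O(sP^{-1}\log m)$, and $\Lambda=O(n\log(1+\frac{R^2}{n\nu^2}))$.
Since $P\geq\log(1+P)$, we get $K\Lambda=O(W\log m)$.
\end{itemize}
This bounds the size of the sketch.
By~\eqref{eq.cost of one}, the inner products cost $O(sn)$ in case~(i) and $O(sn+W+m\log m)$ in the others.

Finally, it takes $O(rn)$ operations to encode $x$ and $O(rDm)$ operations to cast the votes by Horner's rule.
The polynomials $F_\beta$ take $O(rbD^3)$ operations.
This is $O(rb)$ if $k=6$, and it is $O(s\log^2m)=O(sn)$ otherwise.
Summing gives the claimed bound.
If $\nu=0$, then we are in case~(i) with $D=O(s)$, and the sum is $O(s(m+n))$.
\end{proof}

Since the correct output is unique, a union bound shows that one preprocessing step serves a stream of $m^9$ vectors with probability at least $1-1/m$, even if each vector is chosen after seeing the previous outputs.

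\section{Lower bounds with Gaussian layers}
\label{sec.lower}

In this section, $m=n$.
A \textbf{$(B,L)$-scheme} consists of a random seed $\omega$ of any length, a sketch $Z=Z(A,\omega)\in\{0,1\}^B$, and a list $S=S(Z,x,\omega)\subseteq[n]$ of size at most $L$.
We require that
\[
\mathbb{P}_\omega\{S\supseteq\supp(h_\epsilon(Ax))\}\geq2/3
\]
for every $A$ with $\|A\|_{2\to\infty}\leq R$ and every $x$ in the set under consideration.
The maps $Z$ and $S$ are arbitrary measurable functions.
Any algorithm that finds its list by reading stored bits whose addresses do not depend on $x$ gives such a scheme, in which $B$ counts only the bits that are read.
This includes our algorithm, as well as finite-precision implementations of the algorithm in~\cite{FuchsGKKM:21} and of nonadaptive compressed sensing.

\begin{theorem}
\label{thm.lower}
Fix $c,C>0$, let $n$ be sufficiently large, and consider either of the following settings:
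\begin{itemize}
\item[(a)]
$x\in\Sigma(A,s,\delta)$ with $0\leq\delta<\epsilon$, $\gamma:=\epsilon-\delta$, and $\nu:=\min\{\delta,\gamma\}/\sqrt{\log n}$.
\item[(b)]
$x\in\Sigma_2(A,s,\nu)$ with $0\leq\nu\leq\epsilon/\sqrt{\log n}$ and $\gamma:=\epsilon$.
\end{itemize}
Suppose $s\leq L\leq n^{1-c}$, $\epsilon\leq R/1000$, and $\sqrt{s}\leq R/\gamma\leq n^C$.
Then every $(B,L)$-scheme has $B=\Omega(W(\gamma,\nu)\log n)$, where the implied constant depends only on $c$.
\end{theorem}

The condition $\sqrt{s}\leq R/\gamma$ only excludes cases in which $W\leq sn$, where the cost of computing $A_Sx$ dominates anyway.
The proof stacks independent instances at geometric scales, as in~\cite{DoBaIPW:10}, and it treats each scale with a strong data processing inequality, as in~\cite{HadarLPS:19}.
Our layers are pseudoinverses of Gaussian matrices.
This makes the products sparse while keeping the queries Gaussian.
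We need three standard facts, in which $I$ denotes mutual information.

\begin{proposition}
\label{prop.facts}
Let $Z$ be a random variable with finitely many values.
\begin{itemize}
\item[(a)]
If $G\in\R^{d\times d/4}$ has independent $\mathcal{N}(0,1/d)$ entries, then its smallest singular value is at least $1/4$ with probability at least $1-e^{-d/32}$.
\item[(b)]
If $X_1,\ldots,X_k$ are independent given $V$, then $\sum_jI(X_j;Z|V)\leq I(X_1,\ldots,X_k;Z|V)$.
\item[(c)]
If $X\sim\mathcal{N}(0,\alpha^2\Id)$ with $\alpha>0$, and $N\sim\mathcal{N}(0,\eta^2\Id)$ is independent of $(X,Z)$, then $I(X+N;Z)\leq\frac{\alpha^2}{\alpha^2+\eta^2}I(X;Z)$.
\end{itemize}
\end{proposition}

Part~(a) follows from Theorem~II.13 in~\cite{DavidsonS:01}, and part~(b) follows from the chain rule.
For (c), rescale $X$ and $N$ to be standard and put $t:=\alpha^2/(\alpha^2+\eta^2)$.
The entropy power inequality~\cite{DemboCT:91}, applied conditionally on $Z$, says that differential entropy satisfies $\mathsf{h}(\sqrt{t}X+\sqrt{1-t}N|Z)\geq t\mathsf{h}(X|Z)+(1-t)\mathsf{h}(N)$.
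Subtracting both sides from the entropy of a standard Gaussian vector gives the claim.

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
We first select parameters.
Let $s_0$ be the largest power of $2$ that is at most $\min\{s,10^{-6}R^2/\gamma^2\}$.
Our assumptions give $s_0\geq1$ and $s_0=\Theta(s)$.
Put $q:=\lfloor(n-2)/(5s_0)\rfloor$, $m_0:=s_0q$, and $d:=4m_0$, so that $n/12\leq m_0\leq(n-2)/5$.
Next, put
\[
\sigma:=\frac{R}{\sqrt{n}},
\quad
\nu_1:=\min\{\nu,\sigma\},
\quad
\eta:=\frac{\nu_1}{100},
\quad
\alpha^2:=\frac{9s_0\gamma^2}{d},
\quad
\lambda^2:=\alpha^2+\eta^2,
\quad
\tau:=\frac{\eta}{2\lambda}\leq\frac12.
\]
Both $\alpha$ and $\eta$ are at most $\sigma/100$, and so $64\lambda\leq\sigma$.
Let $J\geq1$ be the number of integers $\ell\geq0$ such that
\begin{equation}
\label{eq.layers}
64\lambda\leq\sigma\tau^\ell,
\end{equation}
where $0^0=1$.
Since $\sigma/\lambda\leq R/\gamma\leq n^C$, we have $J=O(\log n)$.
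Finally, put $\kappa:=\delta-\min\{\delta,\gamma\}$ in (a) and $\kappa:=0$ in (b).

\medskip

\noindent
\textit{The matrix.}
Draw $G_0,\ldots,G_{J-1}\in\R^{d\times m_0}$ with independent $\mathcal{N}(0,1/d)$ entries.
The first $m_0$ rows of $A$ are
\[
\bigg[\ \frac{R}{16}\sum_{j=0}^{J-1}\tau^jG_j^+\ \bigg|\ \frac{R}{2}\Id_{m_0}\ \bigg|\ \frac{R}{2}\mathbf{1}\ \bigg|\ 0\ \bigg],
\]
where $G_j^+$ is the pseudoinverse, $\mathbf{1}$ is the all-ones column, and the zero block has at least one column.
The other rows are zero.
By Proposition~\ref{prop.facts}(a), it holds with probability $1-o(1)$ that $G_j^+G_j=\Id$ and $\|G_j^+\|\leq4$ for every $j$, in which case $\|A\|_{2\to\infty}\leq R$.
Otherwise, we replace $A$ with $0$.
Let $Z$ be the sketch of $A$, and put
\[
V_\ell:=(\omega,G_0,\ldots,G_{\ell-1}),
\qquad
I_\ell:=I(G_\ell;Z|V_\ell).
\]
The chain rule gives $\sum_{\ell<J}I_\ell\leq B\log2$, so we fix $\ell<J$ and bound $I_\ell$ from below.

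\medskip

\noindent
\textit{The query.}
Index the first $m_0$ rows by $[s_0]\times\mathbb{Z}_q$.
Independently draw uniform $i_t\in\mathbb{Z}_q$ and $\xi_t\in\{\pm1\}$ for $t\in[s_0]$, as well as $N\sim\mathcal{N}(0,\eta^2\Id_d)$.
Put
\[
u:=\frac{1}{\sqrt{s_0}}\sum_{t\in[s_0]}\xi_te_{(t,i_t)},
\qquad
v:=3\gamma\sqrt{s_0}\,u,
\qquad
g:=G_\ell v+N.
\]
Conditioned on $u$, $\omega$, and $\{G_j\}_{j\neq\ell}$, the vector $g$ has distribution $\mathcal{N}(0,\lambda^2\Id_d)$, and so it is independent of these variables.
The query is
\[
x:=\bigg(\ \frac{16}{R}\tau^{-\ell}g,\quad-\frac{2}{R}\sum_{j<\ell}\tau^{j-\ell}G_j^+g,\quad\frac{2\kappa}{R},\quad x'\ \bigg),
\]
where $x'$ is a nonnegative multiple of a fixed basis vector, chosen so that $\|x\|=1$.
(If this is impossible, we take $x=e_1$.)
Notice that $x$ is a function of $(g,V_\ell)$.

With probability $1-o(1)$, we have $\|g\|\leq2\lambda\sqrt{n}$ and $\|N\|\leq2\eta\sqrt{n}$ in addition to the bounds on $G_j^+$.
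Then each of the first two blocks of $x$ has norm at most $16\tau^{-\ell}\|g\|/R\leq1/2$ by~\eqref{eq.layers}, and the third is also at most $1/2$.
Hence $x'$ exists.
The second block cancels the layers $j<\ell$, and so the first $m_0$ entries of $Ax$ are
\[
\kappa\mathbf{1}+v+\zeta,
\qquad
\zeta:=G_\ell^+N+Mg,
\qquad
M:=\sum_{j>\ell}\tau^{j-\ell}G_j^+.
\]
Here $\|M\|\leq8\tau=4\eta/\lambda$, and so $\|\zeta\|\leq16\eta\sqrt{n}\leq\nu\sqrt{n}$.
Furthermore, $N$ is independent of $G_\ell$, and $g$ is independent of $M$.
Conditioned on the respective matrix, each entry of $G_\ell^+N$ or $Mg$ is therefore a centered Gaussian with standard deviation at most $4\eta$.
Such an entry exceeds $8\eta\sqrt{\log n}$ in magnitude with probability at most $2n^{-2}$.
Thus with probability $1-o(1)$, we also have $\|\zeta\|_\infty\leq\nu\sqrt{\log n}$.

Suppose that all of these events occur.
In (a), the entries of $Ax$ outside of $\supp(v)$ have magnitude at most $\kappa+\min\{\delta,\gamma\}=\delta$, so $x\in\Sigma(A,s,\delta)$.
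If $\xi_t=1$, then the entry at $(t,i_t)$ is at least $\kappa+3\gamma-\min\{\delta,\gamma\}\geq\epsilon$.
In (b), we have $x\in\Sigma_2(A,s,\nu)$, and this entry is at least $2\epsilon$.
Since $\omega$ is independent of the instance, it follows in both settings that
\begin{equation}
\label{eq.hit}
\mathbb{P}\{(t,i_t)\in S\}\geq\tfrac23\big(\tfrac12-o(1)\big)\geq\tfrac14
\qquad\text{for every }t\in[s_0].
\end{equation}

\medskip

\noindent
\textit{The list reveals much about $u$.}
Put $p_t:=\E|S\cap(\{t\}\times\mathbb{Z}_q)|/q$.
This is the probability that the event in~\eqref{eq.hit} would have if $i_t$ were independent of $S$.
By the data processing inequality for relative entropy, $I(i_t;S)\geq\frac14\log(1/p_t)-\log2$.
The average of $p_t$ over $t$ is at most $L/m_0\leq12n^{-c}$.
Proposition~\ref{prop.facts}(b) and Jensen's inequality then give
\begin{equation}
\label{eq.much}
I(u;S)\geq\sum_{t\in[s_0]}I(i_t;S)\geq\frac{c}{5}s_0\log n.
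\end{equation}

\medskip

\noindent
\textit{The sketch reveals little about $u$.}
The list is a function of $(Z,g,V_\ell)$.
Also, $u$ is independent of $(g,V_\ell)$, and it is independent of $(Z,V_\ell)$.
Therefore,
\[
I(u;S)\leq I(u;Z|g,V_\ell)\leq I(u,g;Z|V_\ell)=I(g;Z|u,V_\ell)
\leq\frac{\alpha^2}{\lambda^2}I(G_\ell u;Z|u,V_\ell),
\]
where the last step applies Proposition~\ref{prop.facts}(c) conditionally on $(u,V_\ell)$.
Let $H\in\{\pm1\}^{s_0\times s_0}$ be a Hadamard matrix.
The vectors
\[
u_{a,j}:=\frac{1}{\sqrt{s_0}}\sum_{t\in[s_0]}H_{at}\xi_te_{(t,i_t+j)},
\qquad
a\in[s_0],\ j\in\mathbb{Z}_q,
\]
form an orthonormal basis of $\R^{m_0}$, and each one has the same distribution as $u$.
For a fixed basis, the vectors $G_\ell u_{a,j}$ are independent given $V_\ell$, so Proposition~\ref{prop.facts}(b) gives $\sum_{a,j}I(G_\ell u_{a,j};Z|V_\ell)\leq I_\ell$.
Averaging over the basis yields $I(G_\ell u;Z|u,V_\ell)\leq I_\ell/m_0$.
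We combine this with~\eqref{eq.much} and sum over $\ell$ to get
\begin{equation}
\label{eq.combined}
B=\Omega\Big(J\cdot\frac{\lambda^2}{\alpha^2}\cdot sn\log n\Big).
\end{equation}

\medskip

\noindent
\textit{Counting the layers.}
If $\nu=0$, then~\eqref{eq.combined} is the claim.
Otherwise, put $P_0:=\alpha^2/\eta^2=O(s\gamma^2/(n\nu_1^2))$, so that $\tau^{-2}=4(1+P_0)$.
Since~\eqref{eq.layers} fails for $\ell=J$, we have $\tau^{2J}\leq\tau^{J+1}<32\eta/\sigma\leq\nu_1/(3\sigma)$.
It follows that
\[
J\log(4(1+P_0))\geq\log(3\sigma/\nu_1)\geq\tfrac12\log(1+\sigma^2/\nu_1^2).
\]
Furthermore, $\alpha^2/\lambda^2=P_0/(1+P_0)\leq\min\{1,\log(1+P_0)\}$, and so
\[
\frac{\alpha^2}{\lambda^2}\log(4(1+P_0))\leq3\log(1+P_0).
\]
Dividing these inequalities turns~\eqref{eq.combined} into $B=\Omega(W(\gamma,\nu_1)\log n)$.
If $\nu\leq\sigma$, we are done.
If $\nu>\sigma$, then $W(\gamma,\sigma)\geq\log(2)\gamma^{-2}R^2n\geq\log(2)W(\gamma,\nu)$ by~\eqref{eq.W facts}.
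\end{proof}

\section{Discussion}
\label{sec.discussion}

We compare our bounds under the hypotheses of Theorem~\ref{thm.lower}, which imply $W\geq sn$.
For $\Sigma_2(A,s,\nu)$, suppose that $\nu\leq R/\sqrt{n}$ and that the list size $L=O(s+n\nu^2/\epsilon^2)$ from Theorem~\ref{thm.upper} is at most $n^{1-c}$.
Then the smallest sketch has $\Theta(W(\epsilon,\nu)\log n)$ bits.
Up to an additive $O(n\log n)$, our algorithm runs in the time that it takes to read this many bits in words of length $\log n$.

For $\Sigma(A,s,\delta)$, the values of $\nu$ in the two theorems differ by a factor of at most $\sqrt{\log n}$.
By~\eqref{eq.W facts}, the bounds differ by a factor of $O(\log n)$.
They agree up to a constant in each of the following cases, which make up the complement of~\eqref{eq.window}.
\begin{itemize}
\item[(i)]
If $\delta\geq\epsilon/2$, then both theorems have $\nu=\gamma/\sqrt{\log n}$.
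\item[(ii)]
If $R\sqrt{(\log n)/n}\leq\delta<\epsilon/2$, then both have $\nu\geq R/\sqrt{n}$, and so $W=\Theta(\gamma^{-2}R^2n)$.
\item[(iii)]
If $\delta\leq\gamma\sqrt{s/(n\log n)}$, then passing from $\nu=\delta$ to $\nu=\delta/\sqrt{\log n}$ at most doubles the denominator of $W$ and does not decrease the numerator.
\end{itemize}
In particular, the $\gamma^{-2}R^2n\log n$ real numbers read by the algorithm of~\cite{FuchsGKKM:21} can always be replaced by this many bits up to a constant factor, and in case~(ii) they cannot be replaced by fewer.

We did not close the gap in the window~\eqref{eq.window}.
It arises because the noise in our hard instances is Gaussian, so that its largest entry is $\sqrt{\log n}$ times its typical entry.
We expect that the upper bound is the truth.
We also emphasize that Theorem~\ref{thm.lower} does not apply to algorithms that use $x$ to decide which parts of a large table to read, such as the one in~\cite{Williams:07}, nor to algorithms that process many vectors in a batch.
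Finally, the constants in our analysis are large, and we make no claim about performance in practice.

\end{document}
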